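\documentclass{llncs}
\usepackage{amsmath}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Temp Secretary Problem: A Short Analysis of the Charter Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Fiat, Gorelik, Kaplan and Novgorodov on hiring up to $k$ secretaries with contracts of length $\gamma$. The proof applies to their algorithm unchanged, and it removes the error term $7.4\sqrt{\gamma\ln(1/\gamma)}$ from their guarantee. The key step is a leave-one-out argument for independent sets in random unit interval graphs.
\end{abstract}

\section{Introduction}

In the temp secretary problem of Fiat, Gorelik, Kaplan and Novgorodov \cite{FGKN}, a single position is filled again and again. Applicants have adversarial values and show up at independent uniform times in $[0,1)$. Each must be hired or turned away on the spot. A hire occupies the position for $\gamma$ time, and at most $k$ hires are allowed. One may equally think of an apartment that is let for stays of a fixed length.

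Their {\sl Charter algorithm} handles the first half of the time horizon recursively, and uses the values seen there to post a price for the second half. The main theorem of \cite{FGKN} says that for $0<\gamma\le 0.003176$ and $k\le 1/\gamma$ its expected profit is at least
\begin{equation}\label{eq:old}
\frac{1}{1+\gamma k}\left(1-\frac{5}{\sqrt k}-7.4\sqrt{\gamma\ln(1/\gamma)}\right)
\end{equation}
times the total value of the best $k$ items. We prove, for the same algorithm and all $k\le 1/\gamma$, the larger factor
$$\frac{1}{1+\gamma k}\left(1-\frac{5}{\sqrt k}\right).$$

The original proof uses more than two dozen lemmata. Two changes shorten it.
\begin{enumerate}
\item Its hardest part shows that $n$ random intervals of length $\gamma$ include, in expectation, roughly $n/(1+n\gamma)$ disjoint ones. It does so by estimating how many intervals a greedy choice rules out, which means conditioning order statistics on the decisions of the greedy algorithm. We ask instead whether one given interval is ruled out by the greedy solution for the {\sl other} intervals. These two objects are independent, and the lower bound $n/(1+n\gamma)$ follows in a few lines with no error term.
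\item We compare the profit of each level of the recursion directly with the best $k$ items of the whole input. No induction on $k$ is needed, and no estimate of the optimum of a random half of the input. One calculation covers all input sizes and all numbers of items above the price.
\end{enumerate}
The complete proof consists of Section~\ref{sec:greedy} and Appendix~\ref{sec:main}. It relies on no cited result. Its only concentration estimate comes from the variance of a geometric random variable.

\smallskip\noindent
{\bf Related work:}
The Charter algorithm extends the $k$-secretary algorithm of Kleinberg \cite{Kleinberg}, whose ratio is $1-5/\sqrt k$. Three ingredients of our proof come from the analysis in \cite{FGKN}, which builds on Kleinberg's: the symmetry among the items above the threshold, the representation of their number as a sum of geometric variables, and dummy items of value zero. (Our dummy items are never shown to the algorithm, so no auxiliary algorithm is needed.) Qiao and Zhang \cite{QZ} use the same symmetry to analyze Kleinberg's recursion with inexact thresholds. Summing over time windows of doubling length is also standard. See Gupta and Singla \cite{GS}, where a variant of Kleinberg's algorithm is shown in this way to lose an $O(\sqrt{\log k/k})$ fraction.

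The closest later work we know of is by Kesselheim and T\"onnis \cite{KT}. They give a simpler analysis of a different algorithm, for the problem with no budget, and obtain the ratio $\frac12(1-22\sqrt\gamma-\gamma)$ for one position. They also treat larger capacities and packing constraints, which we do not. Their proof discretizes time, couples the tentative selections with independent variables, averages a fractional feasibility process over blocks of length $\sqrt\gamma$, and imports an estimate for online packing LPs from \cite{KRTV}. We need none of these steps. We do share with them the idea of bounding the probability that the position is free in terms of itself.

The observation that an extra item is accepted with probability equal to the uncovered fraction of time appears in \cite{FGKN}, in the proof of the upper bound $1/2+\gamma/2$ on the competitive ratio. Here it is used for the lower bound. For Poisson arrivals of rate $n$, the expression $n/(1+n\gamma)$ is the classical long-run rate of a particle counter with dead time $\gamma$, see Feller \cite{Feller}.

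\section{Formal Statement of the Problem}

The input is a set of items $S=\{x_1>\cdots>x_n\}$ with values $v(x_1)\ge\cdots\ge v(x_n)\ge0$, where ties are broken consistently. We write $v(X)$ for the total value of a set $X$, and $T_i(S)$ for the total value of the best $\min(i,n)$ items. As $i$ grows, $T_i(S)$ does not decrease and $T_i(S)/i$ does not increase.

The arrival times $\theta(x)$, $x\in S$, are independent and uniform in $[0,1)$, hence almost surely distinct. A set of times is \emph{$\gamma$-independent} if any two of them differ by at least $\gamma$. An online algorithm decides on each item when it arrives. It may accept at most $k$ items, and their arrival times must be $\gamma$-independent. No feasible solution is worth more than $T_k(S)$, so a guarantee relative to $T_k(S)$ is also a bound on the competitive ratio.

We write $a^+$ for $\max(a,0)$.

\section{An improved guarantee for the Charter algorithm under uniform arrivals}

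\subsection{The algorithm $C_{k,\gamma}$: a ratio of $(1-5/\sqrt k)/(1+\gamma k)$}

We recall the algorithm from \cite{FGKN}. For $k=1$ it accepts the first item after time $1/e$ that beats all earlier items, if there is one. For $k\ge2$ it acts as follows.
\begin{itemize}
\item During $[0,1/2)$ it simulates $C_{\floor{k/2},2\gamma}$ with all arrival times doubled, and accepts whatever the simulation accepts.
\item At time $1/2$ it sets the threshold to the $\ceil{k/2}$-th best item seen. If fewer items were seen, the threshold lies below all items.
\item During $[1/2,1)$ it accepts every item above the threshold that arrives when no contract is running and fewer than $k$ items have been accepted in total.
\end{itemize}
Let $C_{k,\gamma}(S,\theta)$ be the accepted set. The following theorem implies the bound (\ref{eq:old}), which is Theorem~2 of \cite{FGKN}.

\begin{theorem}\label{thm:main}
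Let $\gamma>0$ and let $k\le1/\gamma$ be a positive integer. Then every set of items $S$ satisfies
$$\E\bigl[v(C_{k,\gamma}(S,\theta))\bigr]\ \ge\ \frac{1}{1+\gamma k}\left(1-\frac{5}{\sqrt k}\right)T_k(S).$$
\end{theorem}

If there is no budget restriction and $\gamma\le1$, take $k=\floor{1/\gamma}$. A feasible solution has at most $k+1$ items, so it is worth at most $\frac{k+1}{k}T_k(S)$. As $k+1>1/\gamma$, the competitive ratio is at least $\frac12\cdot\frac{k-5\sqrt k}{k+1}\ge\frac12(1-5\sqrt\gamma-\gamma)$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Unrolling the recursion cuts time into \emph{phases} $[p,2p)$, for $p=1/2,1/4,\ldots$ Within a phase, the items above the threshold are handled by the following rule.

The \emph{greedy algorithm with delay $\delta$ and budget $b$} scans a set of points in an interval $[s,s+p)$ from left to right. It takes a point $z$ if $z\ge s+\delta$, if $z$ is at least $\gamma$ beyond all points taken so far, and if fewer than $b$ points have been taken. The delay accounts for a contract left over from the previous phase.

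\begin{theorem}\label{thm:greedy}
Let $z_1,\ldots,z_q$ be independent and uniform in $[s,s+p)$, let $0\le\delta\le p$, and let $b\ge h\ge1$ be integers. The greedy algorithm with delay $\delta$ and budget $b$ takes each $z_i$ with probability at least
$$\frac{p-\delta}{p+\gamma h}\cdot\frac{h}{\max(h,q)}.$$
\end{theorem}

In the phase $[p,2p)$ we use this with $h\approx pk$, so the first factor is about $1/(1+\gamma k)$. The number of arrivals above the threshold is about $h$, and the rank of the threshold in $S$ is about $k$. Both have relative standard deviation $O(1/\sqrt{pk})$. The phase therefore earns a $p-O(\sqrt{p/k})$ share of $T_k(S)/(1+\gamma k)$, and the errors form a geometric series. Appendix~\ref{sec:main} carries out this calculation.

\section{About Theorem~\ref{thm:greedy}: leaving one point out}\label{sec:greedy}

\begin{proof}[of Theorem~\ref{thm:greedy}]
Let $a_q$ be the expected number of points taken out of $q$, with $a_0=0$. By symmetry, each point is taken with probability $a_q/q$.

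Consider any $\gamma$-independent set of at most $b$ of the points in $[s+\delta,s+p)$. By induction on $i$, the greedy algorithm makes its $i$-th choice no later than the $i$-th point of this set. Its output is thus a largest such set, and adding a point cannot reduce its size. Hence $a_q$ is nondecreasing in $q$.

Suppose that $q\le h$. Run the greedy algorithm on $z_1,\ldots,z_{q-1}$ alone. Let $B$ be the union of $[s,s+\delta)$ and the intervals $[z,z+\gamma)$ over all points $z$ taken. The set $B$ is independent of $z_q$, and its expected length is at most $\delta+\gamma a_{q-1}$. Now insert $z_q$. The run to the left of $z_q$ is unchanged and takes at most $q-1<b$ points, so $z_q$ is taken unless $z_q\in B$. Therefore
$$\frac{a_q}{q}\ \ge\ 1-\frac{\delta+\gamma a_{q-1}}{p}\ \ge\ 1-\frac{\delta+\gamma a_q}{p}.$$
Rearranging gives $\frac{a_q}{q}\ge\frac{p-\delta}{p+\gamma q}\ge\frac{p-\delta}{p+\gamma h}$.

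If $q>h$ then $\frac{a_q}{q}\ge\frac{a_h}{h}\cdot\frac hq$, and the case $q=h$ applies.
\qed\end{proof}

In particular, take $p=1$, $\delta=0$ and $b=h=q=n$. The largest $\gamma$-independent subset of $n$ uniform points in $[0,1)$ then has expected size at least $n/(1+n\gamma)$. This is Theorem~3 of \cite{FGKN} without its factor $1-3\sqrt{\gamma\ln(1/\gamma)}$.

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} is Kleinberg's guarantee multiplied by exactly $1/(1+\gamma k)$. It leaves two questions unanswered.
\begin{itemize}
\item With no budget, the best competitive ratio lies between $\frac12(1-5\sqrt\gamma-\gamma)$ and the upper bound $\frac12(1+\gamma)$ of \cite{FGKN}. Is a loss of order $\sqrt\gamma$ necessary?
\item With $d$ positions, an item is blocked only when all of them are filled. The number of hires no longer gives a good estimate of the time spent in this state. Is there an equally short argument for the large-capacity bound of \cite{KT}?
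\end{itemize}

\appendix
\section*{APPENDIX}

\section{Table of results}

\begin{table}[h]
\caption{Lower bounds for one position and uniform arrivals. Here $L=\sqrt{\gamma\ln(1/\gamma)}$.}
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
 & Earlier bound & This paper\\ \hline
Ratio, budget $k\le1/\gamma$ & $\frac{1}{1+\gamma k}\bigl(1-\frac5{\sqrt k}-7.4L\bigr)$ \cite{FGKN} & $\frac{1}{1+\gamma k}\bigl(1-\frac5{\sqrt k}\bigr)$\\ \hline
Ratio, no budget & $\frac12(1-22\sqrt\gamma-\gamma)$ \cite{KT} & $\frac12(1-5\sqrt\gamma-\gamma)$\\ \hline
Largest $\gamma$-independent set & $\frac{n}{1+n\gamma}(1-3L)$ \cite{FGKN} & $\frac{n}{1+n\gamma}$\\ \hline
\end{tabular}
\end{table}

\section{Proving the main Theorem}\label{sec:main}

For $p=2^{-j}$, $j\ge1$, let $V_p$ be the total value that $C_{k,\gamma}$ accepts during $[p,2p)$. We first deduce the theorem from Lemma~\ref{lem:phase}, which is stated and proved right after it.

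\begin{proof}[of Theorem~\ref{thm:main}]
Sum the bound of Lemma~\ref{lem:phase} over all phases. We have $\sum_{j\ge1}2^{-j}=1$ and $2\sum_{j\ge1}2^{-j/2}=2+2\sqrt2<5$.
\qed\end{proof}

\begin{lemma}\label{lem:phase}
If $\gamma k\le1$ then for every $p=2^{-j}$, $j\ge1$,
$$\E[V_p]\ \ge\ \frac{T_k(S)}{1+\gamma k}\left(p-2\sqrt{p/k}\right).$$
\end{lemma}

\begin{proof}
Let $\mu=pk$. We may assume that $\mu>4$, as otherwise the right hand side is not positive. In particular $\gamma<p$.

The phase $[p,2p)$ is the second half of the recursive call of depth $j-1$. This call has budget $\ell=\floor{2\mu}\ge8$, and its contracts last $\gamma$ on the original clock. Its threshold is the $h$-th best item that arrives before time $p$, where $h=\ceil{\ell/2}$. It accepts at most $\floor{\ell/2}$ items before time $p$, so its remaining budget is at least $h$. Both $2h$ and $2\mu$ lie in $[\ell,\ell+1]$, so $|h-\mu|\le1/2$. Put $M=\max(h,\mu)$.

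For the analysis only, extend $x_1,\ldots,x_n$ by dummy items $x_{n+1},x_{n+2},\ldots$ of value zero, with independent uniform arrival times. The algorithm does not see them. Let $R$ be the $h$-th smallest index $i$ with $\theta(x_i)<p$, and let
$$W=\{x_i \mid i<R,\ \theta(x_i)\in[p,2p)\},\qquad Q=|W|.$$
If $R\le n$ the threshold is $x_R$, and if $R>n$ it lies below all items of $S$. In both cases, the real items that arrive in the phase and exceed the threshold are exactly those of $W\cap S$.

\smallskip\noindent{\bf The chance of being accepted.}
Condition on which items arrive in $[0,p)$, on their arrival times, and on which items arrive in $[p,2p)$. This fixes $W$ and the run up to time $p$. The arrival times of the items of $W\cap S$ remain independent and uniform in $[p,2p)$. On these at most $Q$ points, $C_{k,\gamma}$ is the greedy algorithm with delay at most $\gamma$ and budget at least $h$. By Theorem~\ref{thm:greedy}, and since dummy items have no value,
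\begin{equation}\label{eq:accept}
\E[V_p]\ \ge\ c\cdot\E\left[\frac{h\,v(W)}{\max(h,Q)}\right],
\qquad\text{where}\quad
c=\frac{p-\gamma}{p+\gamma h}\ \ge\ \frac{\mu-1}{(1+\gamma k)M}.
\end{equation}
To bound $c$ we multiplied its numerator and denominator by $k$ and used $\gamma k\le1$.

\smallskip\noindent{\bf The value of $W$.}
Now condition only on $Q$ and $R$. Permuting the arrival times of $x_1,\ldots,x_{R-1}$ changes neither $Q$ nor $R$, so each of these items lies in $W$ with probability $Q/(R-1)$. The monotonicity of $T_i(S)/i$ and of $T_i(S)$ gives
$$\E[v(W)\mid Q,R]\ =\ Q\cdot\frac{T_{R-1}(S)}{R-1}\ \ge\ Q\cdot\frac{T_k(S)}{\max(k,R)}.$$
Since $hQ/\max(h,Q)=\min(h,Q)$, Inequality (\ref{eq:accept}) yields
\begin{equation}\label{eq:ratio}
\E[V_p]\ \ge\ c\,p\,T_k(S)\cdot\E\left[\frac{\min(h,Q)}{\max(\mu,pR)}\right].
\end{equation}

\smallskip\noindent{\bf Two variances.}
The variable $R$ counts the trials up to the $h$-th success, with success probability $p$. So $pR$ has mean $h$ and variance $h(1-p)\le h$. Each item that arrives in $[0,2p)$ falls before or after $p$ by a fair coin toss, and $Q$ counts the outcomes ``after'' that precede the $h$-th ``before'', in order of index. So $Q$ has mean $h$ and variance $2h$.

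Any $Y$ with mean zero satisfies $\E[Y^+]=\frac12\E|Y|\le\frac12\sqrt{\E[Y^2]}$. With $D=(pR-h)^+$ we get
$$\E[(h-Q)^+]+\E[D]\ \le\ \tfrac12(\sqrt2+1)\sqrt h\ \le\ \tfrac54\sqrt M.$$
Note that $\max(\mu,pR)\le M+D$, and that $\frac{a}{M+D}\ge\frac{a-D}{M}$ for $0\le a\le M$. Taking $a=\min(h,Q)=h-(h-Q)^+$ shows that the expectation on the right of (\ref{eq:ratio}) is at least $(h-\frac54\sqrt M)/M$. Together with the bound on $c$ this gives
$$\E[V_p]\ \ge\ \frac{p\,T_k(S)}{1+\gamma k}\cdot\frac{\mu-1}{M}\cdot\frac{h-\frac54\sqrt M}{M}.$$
The last two fractions are at most $1$. As $M\ge\mu>4$, they fall short of $1$ by a total of
$$\frac{|h-\mu|+1+\frac54\sqrt M}{M}\ \le\ \frac{\frac32+\frac54\sqrt M}{M}\ \le\ \frac{2}{\sqrt M}\ \le\ \frac{2}{\sqrt{pk}}.$$
Their product is therefore at least $1-2/\sqrt{pk}$, as required.
\qed\end{proof}

\end{document}
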